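\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\on}{\operatorname}
\newcommand{\cB}{{\cal B}}\newcommand{\cE}{{\cal E}}\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}\newcommand{\cH}{{\cal H}}\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}\newcommand{\cL}{{\cal L}}\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}\newcommand{\cO}{{\cal O}}\newcommand{\cQ}{{\cal Q}}
\newcommand{\cS}{{\cal S}}\newcommand{\cT}{{\cal T}}\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}\newcommand{\cW}{{\cal W}}\newcommand{\cX}{{\cal X}}
\newcommand{\gp}{\mathfrak{p}}\newcommand{\gq}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\PP}{\mathbb{P}}\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qlb}{\bar{\mathbb{Q}}_\ell}
\newcommand{\Bun}{\on{Bun}}\newcommand{\Bunb}{\overline{\on{Bun}}}
\newcommand{\Pic}{\on{Pic}}\newcommand{\Aut}{\on{Aut}}\newcommand{\Hom}{\on{Hom}}
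\newcommand{\RG}{\on{R\Gamma}}\newcommand{\GL}{\on{GL}}\newcommand{\PGL}{\on{PGL}}
\newcommand{\Cl}{\on{Cl}}\newcommand{\WP}{\on{WP}}\newcommand{\Av}{\on{Av}}
\newcommand{\SSu}{\on{SS}}\newcommand{\D}{\on{D}}\newcommand{\Rep}{\on{Rep}}
\newcommand{\add}{\on{add}}\newcommand{\tr}{\on{tr}}\newcommand{\id}{\on{id}}
\newcommand{\dimrel}{\on{dim.rel}}\newcommand{\iso}{\,\widetilde\to\,}
\renewcommand{\H}{\on{H}}\renewcommand{\div}{\on{div}}
\newtheorem{Lm}{Lemma}\newtheorem{Th}{Theorem}
\newtheorem{Pp}{Proposition}\newtheorem{Cor}{Corollary}
\theoremstyle{remark}\newtheorem{Rem}{Remark}
\theoremstyle{definition}\newtheorem{Def}{Definition}
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step {#1}}.}
\newcommand{\Sect}[1]{\bigskip\bigskip\centerline{\scshape #1}\nopagebreak\medskip}
\newcommand{\Sub}[1]{\par\medskip\noindent #1\ }

\begin{document}
\title{Geometric Waldspurger periods with arbitrary ramification}
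\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\phi:Y\to X$ be a two-sheeted covering of smooth projective curves in characteristic $p>2$. Lysenko's geometric Waldspurger formula computes the convolution square of an unramified automorphic sheaf for $\GL_2$, twisted by an unramified character, on the Prym variety of $\phi$. We prove the formula with no condition on the ramification of the irreducible eigenvalue $E$ or of the character. If $E$ has a nonzero Hecke eigensheaf of some level, then for each covering and each character there is an irreducible eigensheaf equivariant under the torus, and it is unique up to translation. The formula for this sheaf has an explicit local factor, which depends only on the parities of the conductors at the ramification points of $\phi$.
\end{abstract}

\Sect{1. Introduction and main results}

\Sub{1.0} Waldspurger's theorem \cite{Wa} writes the square of a toric period of a cusp form on $\GL_2$ as a central $L$-value times a product of local factors. The cusp form, the torus and the character may all be ramified. Our aim is to allow the same ramification in the geometric form of the theorem.

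Let $\phi:Y\to X$ be a two-sheeted covering of smooth projective connected curves. Let $E$ be an irreducible rank two local system on $X$, and $\cJ$ a rank one local system on $Y$ with norm $\det E$. By restricting the automorphic sheaf $\Aut_E$ to $\Pic Y$ and twisting by $\cJ^{-1}$, Lysenko obtains a complex $\cK$ on $\Pic Y/\Pic X$. He proves that
\begin{equation}
\label{eq_Ly}
\cK*\cK\iso \bigoplus_{d\ge 0}(m_d)_!(\cJ^{-1}\otimes\phi^*E)^{(d)}[d],
\end{equation}
where $*$ is the convolution and $m_d$ is the Abel--Jacobi map on $Y^{(d)}$. This is (\cite{Ly1}, Theorem~5) for \'etale $\phi$, and it is extended to ramified $\phi$ in \cite{Ly2}. In both papers $E$ and $\cJ$ are everywhere unramified. The later results on geometric periods in \cite{FW}, \cite{LW} and \cite{CW}, which follow the conjectures of \cite{BZSV}, also concern unramified local systems.

We let $E$ and $\cJ$ be defined only over open subsets. They may be wildly ramified at the same points, and these points may be branch points of $\phi$. There is then no distinguished automorphic sheaf. Its role is taken by a \emph{test sheaf}: an irreducible perverse Hecke eigensheaf with level structure, on which the integral points of the torus act through the character given by $\cJ$. Let $\cF$ be the middle extension of $\cJ^{-1}\otimes\phi^*E$ to $Y$. Call a ramification point of $\phi$ \emph{odd} if the Artin conductor of $\cF$ at it is odd. Assuming that $E$ has some nonzero eigensheaf, Theorem~\ref{Th_main} says the following.
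\begin{itemize}
\item[a)] For every $\phi$ and $\cJ$ a test sheaf exists. It is unique up to translation by the loop group of the torus, and its stabilizer is generated by the odd points.
\item[b)] Its twisted restriction $\cK$ to the Prym variety is perverse. The convolution dual $\cK^\vee$ is a translate of $\cK$, and
$$
\cK*\cK^\vee\iso \Big(\mathop{*}_{y\ \rm odd}(\delta_0\oplus\delta_y)\Big)*\bigoplus_{d\ge 0}(m_d)_!\cF^{(d)}[d].
$$
\item[c)] The period $\RG(\cK)$ is placed in degree zero and is a module over the Clifford algebra of $\H^1(Y,\cF)$. If there are no odd points, it is the spinor module.
\end{itemize}
Part a) is a geometric counterpart of the theorem of Tunnell and H.~Saito (\cite{Tu}, \cite{HSa}). Over an algebraically closed field no root number obstructs the existence. The first factor in b) plays the role of the powers of $2$ in the explicit formulas of \cite{CST}.

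The assumption that $E$ has an eigensheaf corresponds to starting from an automorphic representation in \cite{Wa}, and we do not prove it here. It holds for unramified $E$ by \cite{FGV}, and for the unipotently ramified $E$ treated in \cite{Dr} and \cite{He}. For these $E$ the theorem is unconditional, for all $\phi$ and $\cJ$. We do not treat reducible $E$.

\Sub{1.1} {\scshape General notation\ } The ground field $k$ is algebraically closed of characteristic $p>2$, and we will have to enlarge it. We use constructible $\Qlb$-complexes, $\ell\ne p$, which on a stack are locally bounded. Tate twists are omitted. We write $\chi$ for the Euler characteristic, $\DD$ for Verdier duality and $\cL_\psi$ for an Artin--Schreier sheaf. The curve $X$ has genus $g$ and canonical bundle $\Omega$. For $x\in X$ we write $\cO_x$ for the completed local ring, $F_x$ for its fraction field and $\varpi$ for a uniformizer.

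We need the following properties of the singular support on smooth varieties and stacks. See \cite{Be}, \cite{Sa1}, \cite{Sa2}, and for $\Qlb$-coefficients \cite{Ba}, \cite{UYZ}.
\begin{itemize}
\item[(S1)] $\SSu(K)$ has pure dimension equal to that of the base, and is the union of the singular supports of the perverse constituents of $K$. It lies in the zero section if and only if $K$ is lisse. It is compatible with smooth inverse images and exterior products. For proper $f$, if $\xi\in\SSu(f_*K)$ then $df^*\xi\in\SSu(K)$ at some point of the fibre.
\item[(S2)] Call $h$ \emph{transversal to} $K$ if $dh^*$ kills no nonzero covector of $\SSu(K)$. In this case $\SSu(h^*K)\subset dh^*\SSu(K)$, and $h^*K[\dimrel h]\iso h^!K[-\dimrel h]$. This complex is perverse if $K$ is.
\item[(S3)] If $f:W\to W'$ is smooth and the restriction of $h$ to each fibre of $f$ is transversal to $K$, then $h^*K$ is universally locally acyclic (ULA) over $W'$. For smooth $W'$ this is the definition of $\SSu$. In general one embeds $W'$ locally into a smooth scheme and extends $f$ and $h$.
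\item[(S4)] The characteristic cycle of a perverse sheaf $K$ is effective with support $\SSu(K)$. On a projective variety its intersection number with the zero section is $\chi(K)$.
\end{itemize}
The nearby cycles functor $\Psi$ over $k[[\epsilon]]$ is defined on all complexes on the geometric generic fibre. It is t-exact and commutes with duality, exterior products, proper direct images and smooth inverse images \cite{HS}. If $K$ is ULA for $f$, then $K\otimes f^*\Psi(\Qlb)\iso\Psi(K)$ on the special fibre (\cite{Il}, Proposition~2.10).

\Sub{1.2} {\scshape Ideas of proofs\ } We use neither theta-lifting nor purity. The Hecke property makes $\cK$ a module over a Clifford algebra in the convolution category of the Prym variety. This gives $\cK*\cK^\vee\iso\Cl*Z$, where $Z$ is the commutant, and a second relation forces $Z$ to have finite support (Sections~3 and~4).

The appearance of spinors was conjectured in \cite{Ly1} and \cite{Ly2}. Clifford actions on unramified periods were predicted in (\cite{BZSV}, Section~18) and constructed by Liu and Wang \cite{LW}. Our use of the second relation is analogous to the Atiyah class argument of Chen and Wang \cite{CW}. For convolution categories see \cite{KW}.

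To compute $Z$ we show that its total dimension does not change when $Y$ is replaced by a generic covering of large genus with the same local structure (Section~5). The Prym variety of that covering dominates the moduli stack of bundles, and the irreducibility of the test sheaf determines $Z$ (Section~6).

To construct test sheaves we twist $\cJ$ by a very ramified Artin--Schreier sheaf. For the twisted character one can imitate the microlocalized vectors of \cite{NV}. We then remove the twist by nearby cycles (Section~7). The vanishing cycles of this degeneration give the local factor (Section~8).

\Sect{2. Test sheaves}

\Sub{2.1} Fix $\phi:Y\to X$ with $Y$ smooth and connected. Let $\sigma$ be its involution, and write $\phi_*\cO_Y=\cO\oplus\cE$. Let $S\subset X$ be a nonempty finite set containing the branch points. Set $U=X-S$, and let $j:\tilde U=\phi^{-1}(U)\hookrightarrow Y$.

Let $E$ be an irreducible rank two local system on $U$ with a symplectic form $\omega$. Let $\cJ$ be a rank one local system on $\tilde U$ with trivialized norm $N(\cJ)$. The case $N(\cJ)\iso\det E$ reduces to this one by twisting, since $\H^2(U,\ZZ/2\ZZ)=0$ and so $\det E$ has a square root. Set
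$$
\cF=\on{R}^0j_*(\cJ^{-1}\otimes\phi^*E),\qquad a_y(\cF)=2-\dim\cF_y+\on{Sw}_y(\cF).
$$

Consider the group schemes $T=\phi_*\Gm/\Gm\subset G=\PGL(\phi_*\cO_Y)$ on $X$. A \emph{level} is a nonzero effective divisor $D$ supported in $S$. The stack $\Bun_{G,D}$ classifies rank two bundles $L$ with an isomorphism $L|_D\iso\phi_*\cO_Y|_D$, modulo line bundles on $X$ trivialized over $D$. The group $\Bun_{T,D}$ classifies line bundles $\cB$ on $Y$ trivialized over $\phi^*D$, modulo the same line bundles. Each has two connected components. Define $\phi_1:\Bun_{T,D}\to\Bun_{G,D}$ by $\cB\mapsto\phi_*\cB$.

The map $\Bun_{T,D}\to\Bun_T=\Pic Y/\Pic X$ is a torsor under the connected group $T_D=T(\cO_D)$. We take $D$ so large that $\cJ$ comes by class field theory from a multiplicative local system $A\cJ$ on $\Bun_{T,D}$. Let $\vartheta$ be its restriction to $T_D$.

Let $P$ be the coarse moduli space of $\Bun_T$. It is an extension of $\ZZ/2\ZZ$ by an abelian variety $P^0$, with cotangent space $\H^0(X,\cE^{-1}\otimes\Omega)$. The map $\Bun_T\to P$ is an isomorphism for ramified $\phi$ and a $\mu_2$-gerbe for \'etale $\phi$. Write $m(C)\in P$ for the class of a divisor $C$ on $Y$. We get maps $m_d:Y^{(d)}\to P$, with $m_1=m$. The skyscraper sheaf at $u\in P$ is $\delta_u$, and $\delta_C$ means $\delta_{m(C)}$.

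\Sub{2.2} Let $\cH$ classify $x\in U$ and $L\subset L'$ with level structure and $\div(L'/L)=x$. Let $\gp$ and $\gq$ send this point to $(x,L)$ and $L'$. The Hecke functor is $\H(K)=\gp_*\gq^*K[1]$.

The stack classifying $x_1,x_2\in U$ and $L\subset L''$ with $\div(L''/L)=x_1+x_2$ has two small resolutions. On the $i$-th one, $L$ is modified first at $x_i$. The direct images of $\Qlb$ from both are the same complex $I$, which is the kernel of $\H\H[-2]$. Its cohomology sheaves are $\Qlb$ in degree $0$ and $(\Qlb)_\Sigma$ in degree $2$, where $\Sigma=\{x_1=x_2,\ L''=L(x_1)\}$. We trivialize the latter sheaf using the first resolution. Over the diagonal $I$ is the direct sum of these two pieces, and the transposition acts on them by $1$ and $-1$. So we have a functorial split surjection
$$
\kappa:\H\H(K)|_{x_1=x_2}\to\Qlb\boxtimes K .
$$

\begin{Def}
An \emph{eigensheaf} is a complex $K$ on some $\Bun_{G,D}$ with an isomorphism $\H(K)\iso E\boxtimes K$. We require that the induced isomorphism $\H\H(K)\iso E\boxtimes E\boxtimes K$ be $S_2$-equivariant and identify $\kappa$ with $\omega\otimes\id$. A \emph{test sheaf} is a perverse $(T_D,\vartheta)$-equivariant eigensheaf which is irreducible on each connected component.
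\end{Def}

Sheaves of different levels are identified by shifted inverse image. The group $G(F_S)=\prod_{x\in S}G(F_x)$ then acts on eigensheaves. Set $\Lambda=T(F_S)/T(\cO_S)$. This is the group of divisors on $Y$ supported over $S$, modulo inverse images of divisors on $X$. We choose the sign of this identification so that the natural map $\Lambda\to P$ is $m$. For a $\vartheta$-equivariant $K$ and $t\in\Lambda$ with lifting $\tilde t\in T(F_S)$, the \emph{translate} $tK=\tilde t_*K\otimes(A\cJ)_{\tilde t}$ does not depend on the lifting.

Let $K$ be a perverse $\vartheta$-equivariant eigensheaf. By Lemma~\ref{Lm_SS} below and (S2), the complex
$$
A\cJ^{-1}\otimes\phi_1^*K[\dim\Bun_T-\dim\Bun_{G,D}]
$$
descends to a perverse sheaf $\cK$ on $\Bun_T$. We use the same letter for its direct image on $P$. The functor $K\mapsto\cK$ is exact and sends $tK$ to $\delta_t*\cK$. The \emph{Waldspurger period} is $\WP(K)=\RG(P,\cK)$, graded by $\pi_0(P)=\ZZ/2\ZZ$. For $\cM\in\D(P)$ set $\cM^\vee=(-1)^*\DD\cM$.

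Let $O$ be the set of ramification points $y$ of $\phi$ with $a_y(\cF)$ odd. It generates a subgroup $\Gamma\iso(\ZZ/2\ZZ)^O$ of $\Lambda$.

\begin{Th}
\label{Th_main}
Assume that $E$ has a nonzero eigensheaf.

\noindent
1) There is a test sheaf $K$. Every test sheaf is a translate of $K$, and $tK\iso K$ if and only if $t\in\Gamma$.

\noindent
2) The perverse sheaf $\cK^\vee$ is a translate of $\cK$ by an element of $\Lambda$, and
\begin{equation}
\label{eq_main}
\cK*\cK^\vee\iso\bigoplus_{t\in\Gamma}\ \bigoplus_{d\ge 0}\ \delta_t*(m_d)_!\cF^{(d)}[d].
\end{equation}
3) The complexes $\WP(K)$ and $V=\RG(Y,\cF)[1]$ are placed in degree zero. The space $\WP(K)$ is a graded module over the Clifford algebra of $V$, and
$\WP(K)\otimes\WP(K)^*\iso\Qlb[\Gamma]\otimes\wedge^\bullet V$.
\end{Th}

\begin{Rem}
If $E$ and $\cJ$ are unramified, then $\Gamma=0$ and $\Aut_E$ is a test sheaf with $\cK^\vee\iso\cK$. So we recover (\ref{eq_Ly}). For \'etale $\phi$ the formula on the gerbe $\Bun_T$ follows from the one on $P$. Indeed, $\D(\Bun_T)$ is the product of two copies of $\D(P)$, exchanged by tensoring with a multiplicative local system $A\cJ_0$. One applies the theorem to $\cJ$ and to $\cJ\otimes\cJ_0$.
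\end{Rem}

\Sub{2.3} A covector at $L\in\Bun_{G,D}$ is a traceless map $\theta:L\to L\otimes\Omega(D)$. Part i) of the next lemma is an easy rank two version of the nilpotency theorem of \cite{AGKRRV}.

\begin{Lm}
\label{Lm_SS}
Let $K$ be an eigensheaf of level $D$.

\noindent
i) Every $\theta\in\SSu(K)$ is nilpotent.

\noindent
ii) Let $\phi':Y'\to X$ be an integral, possibly singular, two-sheeted covering identified with $Y$ over $D$, and let $T'=\phi'_*\Gm/\Gm$. Let $L$ be a torsion free rank one sheaf on $Y'$ trivialized over $D$. Then the map $\Bun_{T',D}\to\Bun_{G,D}$, $\cB\mapsto\phi'_*(\cB\otimes L)$, is transversal to $K$. In particular, so is $\phi_1$.

\noindent
iii) Let $K$ be perverse and $\vartheta$-equivariant. If $(u,\xi)\in\SSu(\cK)$ and $\xi\ne 0$, then $u=m(C)$ for an effective divisor $C$ with $\phi_*C\le\div(\xi)+D$.
\end{Lm}
\begin{proof}
i) For $x\in U$ the covector $(0,\theta)$ at $(x,L)$ lies in $\SSu(E\boxtimes K)=\SSu(\H(K))$. By (S1) there are a point $(x,L\subset L')$ and a covector $\theta'$ at $L'$ with $d\gp^*(0,\theta)=d\gq^*\theta'$. Deforming $L$ and $L'$ together away from $x$, we see that $\theta=\theta'$ over $X-x$.

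Pick a local basis $f_1,f_2$ of $L'$ with $L=\langle\varpi f_1,f_2\rangle$. Moving the point $x$ or the line $L'/L$, with $L$ fixed, deforms $L'$ by the cocycle $\varpi^{-1}e_{11}$ or $\varpi^{-1}e_{21}$. Both pair to zero with $\theta'$, so the first row of $\theta'$ vanishes at $x$. Thus $\det\theta$ vanishes at every $x\in U$.

ii) Write $Y'$ as $z^2=\nu$. The codifferential is $\theta\mapsto\tr(\theta z)$. If $\theta\ne0$ is nilpotent and $\tr(\theta z)=0$, then $z$ preserves $\ker\theta$. This is impossible for integral $Y'$.

iii) By (S2), $\xi$ comes from a nilpotent $\theta\ne0$ on $L=\phi_*\cB$, where $\cB$ represents $u$. Let $L_1=\ker\theta$, and let $C$ be the divisor of $\phi^*L_1\to\cB$, so that $u=m(C)$. Then $\xi$ is the composition
$$
\cE\otimes L_1\to L/L_1\stackrel{\theta}{\to}L_1\otimes\Omega(D),
$$
and the first arrow has divisor $\phi_*C$.
\end{proof}

Let $\cX_e$ classify $\cB\in\Bun_{T,D}$ and $L\subset\phi_*\cB$ with quotient of length $e$ supported in $U$. The next lemma adapts Step~2 in the proof of (\cite{Ly1}, Theorem~3).

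\begin{Lm}
\label{Lm_smooth}
For large $e$ the map $\cX_e\to\Bun_{G,D}$, $(\cB,L)\mapsto L$, is smooth. Over a given open substack of finite type, its fibres are irreducible or empty for large $e$.
\end{Lm}
\begin{proof}
A point over $L$ is given by $\cB$ and a map $v:\phi^*L\to\cB$ prescribed over $D$. The divisor $C$ of zeros of $v$ has degree at most $e$. The obstruction to following a deformation of $L$ lies in the cokernel of
$$
v:\H^1(Y,\cO(-\phi^*D))\to\H^1(Y,\phi^*L^*\otimes\cB(-\phi^*D)).
$$
This cokernel is $\H^1$ of the line bundle $\cB^2\otimes\phi^*\det L^{-1}(-C-\phi^*D)$, whose degree is at least $e-2\deg D$. So it vanishes for large $e$. For $L$ in a bounded family and large $e$, the fibre is open in an affine bundle over a component of the generalized Picard scheme of $Y$.
\end{proof}

\begin{Lm}
\label{Lm_test}
i) An isomorphism between the restrictions of two test sheaves to one component extends uniquely to an isomorphism of eigensheaves.

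\noindent
ii) A test sheaf has full support on at least one component.
\end{Lm}
\begin{proof}
i) Let $f$ be the isomorphism. As $E$ is irreducible, $\H(f)=\id\boxtimes f'$ and $\H(f')=\id\boxtimes f''$ for unique $f',f''$. The functoriality of $\kappa$ gives $f''=f$.

ii) Let $W,W'$ be the supports on the two components, with $\dim W\ge\dim W'$. For $x\in U$ let $h_xW$ be the set of elementary modifications at $x$ of points of $W$. It is closed and irreducible, of dimension $\dim W$ or $\dim W+1$. In the second case the Hecke line of a general point of $h_xW$ meets $W$ in a finite set, which contains a point with nonzero stalk. Then $h_xW\subset W'$, which is impossible. So $\dim h_xW=\dim W$, that is, $h_xh_xW=W$.

The operations $h_x$ commute, so $h_{x'}h_{x'}h_xW=h_xW$ and $\dim h_{x'}h_xW=\dim W$. The Hecke property gives $W\subset h_{x'}h_xW$, hence equality. Any two points of a component are joined by an even number of modifications over $U$. So $W$ is a whole component.
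\end{proof}

\Sect{3. A Clifford algebra on the Prym variety}

\Sub{3.1} Convolution makes $\D(P)$ a rigid symmetric monoidal category, with unit $\delta_0$ and duality $\cM\mapsto\cM^\vee$. For a multiplicative rank one local system $\cU$ on $P$, the functor $\RG(P,\cdot\otimes\cU)$ is a tensor functor. In particular, the categorical dimension is $\chi$.

Say that $\cM$ has \emph{finite Gauss map} if for each $\xi\ne0$ there are only finitely many $u$ with $(u,\xi)\in\SSu(\cM)$. By Lemma~\ref{Lm_SS} this holds for all subquotients of the sheaves $\cK$. The following argument goes back to \cite{FK}.

\begin{Lm}
\label{Lm_Gauss}
Let $\cM$ be perverse with finite Gauss map. Then $\chi(\cM)\ge0$. If $\cM$ is not lisse, then $\chi(\cM)>0$ and a general $\xi$ occurs in $\SSu(\cM)$.
\end{Lm}
\begin{proof}
A component of $\SSu(\cM)$ outside the zero section has dimension $\dim P$, so it dominates the space of $\xi$. In (S4) replace the zero section by the graph of a general invariant form $\xi$.
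\end{proof}

Set $\cV=m_*\cF[1]$ and $\cV_!=m_*j_!j^*\cF[1]$. By the Grothendieck--Ogg--Shafarevich formula,
\begin{equation}
\label{eq_n}
n:=\chi(\cV)=4g_Y-4+\sum\nolimits_y a_y(\cF).
\end{equation}

\begin{Lm}
\label{Lm_exact}
Let $\cG$ be a perverse sheaf on $Y$ whose constituents are punctual or occur in $\cF[1]$. Then convolution with $m_*\cG$ is t-exact. For each $\cU$ as above, $\RG(P,\cV\otimes\cU)$ is placed in degree zero and has dimension $n$.
\end{Lm}
\begin{proof}
If $\phi^*E$ has a rank one constituent $E_1$, then $E\iso\phi_*E_1$. Since $\det E$ is trivial, $N(E_1)$ is the nontrivial quadratic local system of $\phi$. On the other hand, a rank one local system coming from $P$ has trivial norm. So no constituent of $\cF$ comes from $P$. This gives the second assertion.

For the first one we may take $\cG$ irreducible and not punctual, and convolve with an irreducible perverse sheaf $\cM$. The map $\add:Y\times P\to P$ is smooth and proper with connected one-dimensional fibres. If $\add_*(\cG\boxtimes\cM)$ is not perverse, then $\cG\boxtimes\cM\iso\add^*\cM'[1]$ with $\cM'$ irreducible (\cite{BBD}, 4.2.6). Restrict to the slices $y\times P$. We find that $\cG$ has rank one and that $\cM'$ is invariant under translation by $P^0$. So $\cM'$ is lisse of rank one and $\cG$ comes from $P$, a contradiction.
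\end{proof}

In particular we have an exact sequence of perverse sheaves
\begin{equation}
\label{eq_rad}
0\to\bigoplus_{y\notin\tilde U}\cF_y\otimes\delta_y\to\cV_!\to\cV\to0 .
\end{equation}
The form $\omega$ gives $\cF[1]\iso\sigma^*\DD(\cF[1])$, hence a perfect pairing $\beta:\cV*\cV\to\delta_0$. On $\cV_!*\cV_!$ it is computed by restricting to the antidiagonal $\Delta=\{(y,\sigma y)\}\subset\tilde U^2$, applying $\omega$, and taking the trace over $\Delta$. Because of the shift, the commutativity constraint $\on{sw}$ on $\cV*\cV$ is minus the transposition of $\cF\boxtimes\cF$. So $\beta$ is symmetric, and
$$
\wedge^d\cV\iso(m_d)_!\cF^{(d)}[d].
$$

\begin{Def}
A \emph{module} over $\cV$ is a perverse sheaf $\cM$ with a map $a:\cV*\cM\to\cM$ such that $a^{(2)}=a\circ(\id*a)$ satisfies
\begin{equation}
\label{eq_Cl}
a^{(2)}\circ((\id+\on{sw})*\id)=\beta*\id .
\end{equation}
Modules over $\cV_!$ are defined in the same way. By Lemma~\ref{Lm_exact} both categories are abelian.
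\end{Def}

\begin{Pp}
\label{Pp_Morita}
We have $\wedge^{n+1}\cV=0$. For $\cV$-modules $\cM_1,\cM_2$ there is a direct summand $Z=Z(\cM_1,\cM_2)$ of $\cM_2*\cM_1^\vee$ such that $\Hom(\cN,Z)$ is the space of maps $\cN*\cM_1\to\cM_2$ commuting with $\cV$, for all $\cN\in\D(P)$. Moreover,
\begin{equation}
\label{eq_Morita}
\cM_2*\cM_1^\vee\iso Z*\bigoplus\nolimits_d\wedge^d\cV .
\end{equation}
\end{Pp}
\begin{proof}
The sheaf $\wedge^{n+1}\cV$ is perverse by Lemma~\ref{Lm_exact}. By (S1), if $(u,\xi)$ lies in its singular support, then $u$ is a sum of points $m(y_i)$, each $y_i$ being a zero of $m^*\xi$ or a point over $S$. So its Gauss map is finite. By Lemma~\ref{Lm_exact} all its twists by $\cU$ have zero cohomology. By Lemma~\ref{Lm_Gauss} it is lisse. As $\pi_1(P^0)$ is abelian, a nonzero lisse sheaf acquires a section after some twist. So $\wedge^{n+1}\cV=0$.

The pair $(\cV,\beta)$ defines a tensor functor from the Brauer category with parameter $n$ (\cite{De}, Section~9). The functor from this category to $\Rep(\on{O}_n)$ is full, and its kernel is the tensor ideal generated by the antisymmetrizer of degree $n+1$ \cite{LZ}. We get a tensor functor $\Rep(\on{O}_n)\to\D(P)$ sending the standard representation to $\cV$. The image $\Cl$ of the Clifford algebra is isomorphic to $\oplus_d\wedge^d\cV$. Since $\Rep(\on{O}_n)$ is semisimple, the functor preserves the presentation of this algebra, and $\cV$-modules are $\Cl$-modules.

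Thus $\cM_2*\cM_1^\vee$ is a $\Cl$-bimodule. An $\on{O}_n$-invariant separability idempotent cuts out its centralizer $Z$, which has the stated universal property.

Now grade $\D(P)$ by $\pi_0(P)$ and $\Rep(\on{O}_n)$ by the action of $-1$, and modify the commutativity constraints by the sign rule. The Clifford algebra is central simple in the graded sense, so $\Cl*\Cl^{\rm op}\iso\Cl*\Cl^\vee$. Hence each bimodule is the convolution of $\Cl$ with its graded centralizer. Composing the odd part of $\cM_2*\cM_1^\vee$ with the parity operator of $\cM_1$ identifies the graded centralizer with $Z$.
\end{proof}

\Sect{4. The action of Hecke operators}

\Sub{4.1} Let $K$ be a perverse $\vartheta$-equivariant eigensheaf. The shifted perverse sheaf $K\boxtimes A\cJ^{-1}$ descends to a complex $K_\cJ$ on $(\Bun_{G,D}\times\Bun_{T,D})/T_D$. This stack classifies $\cB\in\Bun_T$ and a projective bundle $L$ identified with that of $\phi_*\cB$ over $D$. Isomorphisms of perverse sheaves descend along $T_D$-torsors. So $K_\cJ$ has the Hecke property in $L$, and it is multiplied by $\cJ_y^{-1}$ when $\cB$ is replaced by $\cB(y)$ with $y\in\tilde U$. Its restriction to $L=\phi_*\cB$ is a shift of $\cK$. The constructions below are made on $\Bun_T$ and then pushed to $P$.

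The Hecke line of $\phi_*\cB$ at $\phi(y)$ contains the point $\phi_*\cB(y)$. Restriction to this point gives a map
$$
r:j^*\cF\boxtimes\cK\to\add^*\cK[1]
$$
on $\tilde U\times\Bun_T$. By adjunction we get $a:\cV_!*\cK\to\cK$, functorially in $K$.

Extend a class $\zeta\in\H^1(P^0,\Qlb)$ to $P$ by translation. Cup product gives natural maps $\zeta_\cM:\cM\to\cM[1]$, and $\zeta_{\cM*\cN}=\zeta_\cM*\id+\id*\zeta_\cN$.

\begin{Pp}
\label{Pp_relations}
i) For a suitable sign of $\beta$, independent of $K$, the map $a$ makes $\cK$ a $\cV_!$-module.

\noindent
ii) For each $\zeta$ there is a map $\mu_\zeta:\delta_0\to\cV_!*\cV_![1]$, independent of $K$, such that $\zeta_\cK=a^{(2)}\circ(\mu_\zeta*\id)$.
\end{Pp}
\begin{proof}
\Step 1 Pull back the stack of double modifications to $\tilde U^2\times\Bun_T$, taking $x_i=\phi(y_i)$ and $L=\phi_*\cB$. It acquires the section $s$ given by $L''=\phi_*\cB(y_1+y_2)$. This section meets $\Sigma$ exactly over $\Delta$. It lifts to the $i$-th resolution by $L'=\phi_*\cB(y_i)$, which gives a map $e_i:s^*I\to\Qlb$.

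Tensor with $K_\cJ$ and apply the Hecke property. Then $e_1$ and $e_2$ give the two iterates of $r$,
$$
r_2r_1,\ r_1r_2:\ j^*\cF\boxtimes j^*\cF\boxtimes\cK\to\add^*\cK[2].
$$
Here we have used the $S_2$-equivariance. Up to a sign, the left side of (\ref{eq_Cl}) is adjoint to $r_2r_1-r_1r_2$.

The maps $e_i$ agree on the cohomology sheaf of degree zero. So $e_1-e_2$ factors as $s^*I\to(\Qlb)_\Delta[-2]\to\Qlb$, where the second arrow is $\lambda$ times the Gysin map for a locally constant $\lambda$. The first arrow induces $\kappa=\omega\otimes\id$. Hence the left side of (\ref{eq_Cl}) is $\pm\lambda\,\beta*\id$.

\Step 2 We show that $\lambda=-1$. Near $\Delta$, the resolutions and their sections are pulled back from the stack of torsion sheaves $\cT$ with divisor $x_1+x_2$. There the section is $\cT=\cO_{x_1}\oplus\cO_{x_2}$. So we may compute $\lambda$ on this stack, with $(x_1,x_2)$ running through $X^2$.

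On the $i$-th resolution let $\cT_i\subset\cT$ be the subsheaf at $x_i$, viewed as a line bundle. The resolutions agree outside codimension two, and there $\cT_1\to\cT/\cT_2$ has a simple zero along $x_1=x_2$. So in $\H^2(I)$ we have
$$
\gamma:=c_1(\cT_1)=c_1(\cT/\cT_2)-[x_1=x_2].
$$
Both line bundles restrict to $\cO_{x_1}$ on the sections. So $e_1(\gamma)-e_2(\gamma)$ is the class of the diagonal of $X^2$, which is nonzero. As $\gamma$ has degree $-1$ on the exceptional curves, $\lambda=-1$. This proves i).

\Step 3 Over $\Delta$ the first resolution is smooth and contains the divisor $\{L''=L(x)\}$. Its Gysin map gives $(\Qlb)_\Sigma[-2]\to I|_\Delta$. The component of this map in the summand $\Qlb$ vanishes, because $\Sigma$ has codimension two in a family of quadric cones, which is rationally smooth. The other component is the self-intersection number $-2$. So the induced map $\cK\to E\otimes E\otimes\cK$ is given by a nonzero invariant tensor $\omega'$, independent of $K$.

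The lifted section lies in this divisor. Hence $r_2r_1|_\Delta\circ\omega'$ is the cup product with $c_1$ of the normal bundle. At $(y,\cB)$ the normal line is $\cB_y\otimes\cB_{\sigma y}^{-1}$, up to a line bundle on the affine curve $\tilde U$, whose class is zero.

For $\alpha\in\H^1_c(\tilde U,\Qlb)$ let $\mu:\delta_0\to\cV_!*\cV_![1]$ be the image of $\alpha\,\omega'$ under the Gysin map of $\Delta\subset\tilde U^2$. By the projection formula, $a^{(2)}\circ(\mu*\id)$ is the cup product with
$$
\zeta=\pm\int_{\tilde U}\alpha\cup c_1(\cB_y\otimes\cB_{\sigma y}^{-1}).
$$
Identify $\H^1(P^0)$ with the $\sigma$-anti-invariants in $\H^1(Y)$. Then $\zeta$ is the image of $\pm(1-\sigma)\alpha$. Since $\H^1_c(\tilde U)\to\H^1(Y)$ is surjective, every $\zeta$ occurs.
\end{proof}

\begin{Pp}
\label{Pp_radical}
If $K$ is a test sheaf, the action of $\cV_!$ on $\cK$ factors through $\cV$.
\end{Pp}
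\begin{proof}
Let $y\notin\tilde U$ and $v\in\cF_y$. By (\ref{eq_rad}) and Lemma~\ref{Lm_exact}, it suffices to show that the action $\rho:\delta_y*\cK\to\cK$ of $v$ vanishes. By (\ref{eq_Cl}) we have $\rho^2=0$. So it is enough to show that $\rho$ is zero or invertible.

Let $\cK_e$ be the inverse image of $K_\cJ$ on $\cX_e/T_D$, with $e$ large and odd. By Lemma~\ref{Lm_smooth}, on each of the two components it is zero or a shifted irreducible perverse sheaf.

If $\phi(y')$ lies outside the support of $\phi_*\cB/L$, we may translate $(\cB,L)$ by $y'$. This replaces $\cB$ by $\cB(y')$ and keeps the quotient. In particular, translation by $y$ is an automorphism $t_y$ of $\cX_e/T_D$. The map $r$ is defined for $\cK_e$ as before. Near $y\times\cX_e/T_D$ it gives $j_!j^*\cF\boxtimes\cK_e\to\add^*\cK_e[1]$. Compose it with the boundary map $\delta_y[-1]\to j_!j^*\cF$ defined by $v$. By adjunction we get $\rho_e:\cK_e\to t_y^*\cK_e$. The same construction for $e=0$ gives $\rho$.

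On the component lying over $\Bun_T^i$ the map $\rho_e$ is zero or invertible. Fix a divisor $C$ of degree $e$ on $\tilde U$ with $\phi_*C$ reduced. Integrating $\rho_e$ over the $(\PP^1)^e$-bundle $\div(\phi_*\cB/L)=\phi_*C$ gives $\pm\id\otimes\rho$ on $(\otimes_{x\in\phi_*C}E_x)\otimes\cK|_{\Bun_T^i}$. Restricting $\rho_e$ to $L=\phi_*\cB(-C)$ gives a translate of $\rho|_{\Bun_T^{i+1}}$. So $\rho$ is zero on both components or invertible on both.
\end{proof}

\begin{Pp}
\label{Pp_finite}
For test sheaves $K_1,K_2$ the complex $Z=Z(\cK_1,\cK_2)$ has finite support and is placed in degree zero. In particular,
\begin{equation}
\label{eq_chi}
\chi(\cK_1)\chi(\cK_2)=2^n\dim\RG(P,Z).
\end{equation}
\end{Pp}
\begin{proof}
The evaluation $\on{ev}:Z*\cK_1\to\cK_2$ commutes with $\cV$. By Proposition~\ref{Pp_relations} ii), $\zeta_{\cK_2}\circ\on{ev}=\on{ev}\circ(\id*\zeta_{\cK_1})$. By naturality the left side also equals $\on{ev}\circ(\zeta_Z*\id+\id*\zeta_{\cK_1})$. So $\on{ev}\circ(\zeta_Z*\id)=0$. As $Z$ is a direct summand of $\cK_2*\cK_1^\vee$, we get $\zeta_Z=0$ for all $\zeta$.

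Suppose that the support is infinite. Pick a nonconstant map from a smooth affine curve $W$ to $P$ such that $Z|_W$ is nonzero with lisse cohomology sheaves. As $\on{Ext}^2$ between local systems on $W$ vanishes, $Z|_W$ is the sum of its shifted cohomology sheaves. Taking the trace on a nonzero one gives $\zeta|_W=0$ for all $\zeta$. This is impossible for a nonconstant map.

For $i<0$ the space $\Hom(\delta_u,Z[i])$ embeds into $\Hom(\delta_u*\cK_1,\cK_2[i])=0$. The same holds for $Z^\vee$, which is a summand of $\cK_1*\cK_2^\vee$. So $Z$ is placed in degree zero.
\end{proof}

\Sect{5. Changing the covering}

\Sub{5.1} Let $D$ be a level with support $S$. We make three choices in turn:
\begin{itemize}
\item a level $D'\ge D+S$, as large as needed;
\item a divisor $C_0\ge0$ on $\tilde U$ of degree $2g+\deg D'$, with $\phi_*C_0$ reduced;
\item a reduced divisor $c$ on $U-\phi(C_0)$ of sufficiently large degree.
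\end{itemize}
Set $\cL=\cE^{-1}(c)$. For $\nu\in\H^0(X,\cL^2)$ let $Y_\nu$ be the curve $z^2=\nu$ in the total space of $\cL$. The inclusion $\cE^2(-2c)\subset\cO$ gives a section $\nu_0$. The curve $Y_{\nu_0}$ is obtained from $Y$ by identifying the two points over each $x\in c$. Consider the affine space
$$
B=\nu_0+\H^0(X,\cL^2(-D'-\phi_*C_0)).
$$
Each $Y_\nu$ with $\nu\in B$ contains $C_0$ and coincides with $Y$ over $D'$. The general one is smooth and connected. The function $\sqrt{\nu/\nu_0}$ identifies the completions of $Y_\nu$ and $Y$ over $S$, and this is the identity over $D'-S$.

Let $\nu_1$ be a geometric generic point of the vector space $B-\nu_0$, with field $k_1$. Consider the family $\nu=\nu_0+\epsilon\nu_1$ over $R=k_1[[\epsilon]]$, and let $\phi':Y'\to X$ be its geometric generic fibre. It lies over the generic point of $B$ and has genus $g_Y+\deg c$. Objects attached to $Y'$ get a prime. When applying Sections~2--4 to $Y'$, we add the new branch points to $S$ but keep the levels.

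\begin{Pp}
\label{Pp_change}
There is a rank one local system $\cJ'$ on $Y'-\phi'^{-1}(S)$ with trivial norm and with the same character $\vartheta$. For each perverse $\vartheta$-equivariant eigensheaf $K$ of level $D$ we have
$$
\chi(\cK')=4^{\deg c}\chi(\cK),\qquad n'=n+4\deg c .
$$
\end{Pp}
\begin{proof}
\Step 1 Let $\Bunb$ be the stack of rank one torsion free sheaves on the curves of our family, modulo $\Pic X$. It is proper over $R$. Trivializations over $D$ form a $T_D$-torsor $\Bunb_D\to\Bunb$, and $\Bunb_D$ maps to $\Bun_{G,D}$.

We recall the structure of the special fibre (\cite{OS}; \cite{Fa}, Section~3). Its normalization $\cQ$ is the $(\PP^1)^c$-bundle over $\Bun_T$ classifying $L\subset\phi_*\cB$ with divisor $c$. For $x=\phi(y)\in c$ the two divisors $L\subset\phi_*\cB(-y)$ and $L\subset\phi_*\cB(-\sigma y)$ are glued by $\cB\mapsto\cB(\sigma y-y)$. For $c_1\subset c$ consider the stratum of sheaves which fail to be invertible exactly over $c_1$. Along it, $\Bunb$ is given locally in the smooth topology by the equations $u_xv_x=\epsilon$, $x\in c_1$. The two branches for $x$ are labelled globally by the points of $\phi^{-1}(x)$. So on this stratum $\on{R}^i\Psi(\Qlb)$ is constant of rank $\binom{\deg c_1}{i}$.

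\Step 2 The gluing maps are commuting translations, and $A\cJ$ is multiplicative. After choosing integral bases in the fibres of $\cJ$ over $c$, the inverse image of $A\cJ$ therefore descends to a $\vartheta$-equivariant rank one local system $\bar\cJ$ on the special fibre of $\Bunb_D$. Modulo each power of $\ell$, such local systems are the sections of a gerbe on $\Bunb$ banded by a finite abelian group. By proper base change \cite{Ol}, $\bar\cJ$ extends uniquely over $R$.

On the neutral component of $\Bun_{T',D}$ the sheaf $\bar\cJ$ is multiplicative. Indeed, its failure to be so is a rank one local system on $P'^0\times P'^0$ which is trivial on both axes. It extends to a multiplicative sheaf $A\cJ'$, and this defines $\cJ'$. By local class field theory $\cJ$ and $\cJ'$ have the same local monodromy over $S$. So the formula for $n'$ follows from (\ref{eq_n}).

\Step 3 The complex $K\boxtimes\bar\cJ^{-1}$ is $T_D$-equivariant and has no negative local self-extensions. So it descends to $(\Bun_{G,D}\times\Bunb_D)/T_D$ (\cite{BBD}, 3.2.4). Let $\bar\cK$ be its restriction to the natural section over $\Bunb$, shifted by $[\dim P'-\dim\Bun_{G,D}]$. On the generic fibre $\bar\cK$ is a twist of $\cK'$ by a rank one local system on $P'$, so it has the same Euler characteristic.

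The smooth group stack of invertible sheaves acts on $\Bunb$. Write $\on{act}$ and $\on{pr}$ for the action and the projection to $\Bunb$. By Lemma~\ref{Lm_SS} ii) and (S3), $\on{act}^*\bar\cK$ is ULA for $\on{pr}$. Hence
$$
\on{act}^*\bar\cK\otimes\on{pr}^*\Psi(\Qlb)\iso\Psi(\on{act}^*\bar\cK)\iso\on{act}^*\Psi(\bar\cK).
$$
Restricting to the unit section gives $\Psi(\bar\cK)\iso\bar\cK\otimes\Psi(\Qlb)$. By Step~1 only the open stratum contributes to the Euler characteristic of this complex.

We compute that contribution on $\cQ$ by inclusion and exclusion. By the Hecke property, integration over one factor $\PP^1$ tensors by $E_x[-1]$, and so multiplies $\chi$ by $-2$. Each of the two removed points gives a translate, which has the same $\chi$. The result is $(-4)^{\deg c}\chi(\cK)$, and the shift by $\dim P'-\dim P=\deg c$ removes the sign.
\end{proof}

\Sect{6. Multiplicity one}

\Sub{6.1} Let $K_1,K_2$ be test sheaves of level $D$. Let $\Theta\subset\Lambda$ be a finite set containing all $C_2-C_1$ with $C_i\ge0$ and $\phi_*C_i\le D$. In 5.1 take $D'$ so large that all $tK_1$ with $t\in\Theta$ have level $D'-S$, and that $\Bun_{G,D'}$ is generically a scheme. The sheaf on $P'$ attached to $tK_1$ is then $\delta_t*\cK_1'$.

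For large $\deg c$ the map $\Theta\to P'$ is injective. Indeed, a nonzero element of $\Theta-\Theta$ is represented by a divisor $C>0$ of bounded degree which contains no fibre. If $\cO(C)\iso\phi'^*L_1$, the canonical section does not come from $X$. So $\H^0(X,L_1\otimes\cL^{-1})\ne0$, which is false when $\deg\cL$ is large.

Let $P^\circ\subset P'$ be the open subset over which $\phi_1':\Bun_{T',D'}\to\Bun_{G,D'}$ is smooth.

\begin{Lm}
\label{Lm_dominant}
i) The dimension of $P'-P^\circ$ is bounded independently of $c$.

\noindent
ii) On each component, $\phi_1'$ induces a surjection of the absolute Galois groups of the function fields. Here $\Bun_{G,D'}$ is considered over $k$.
\end{Lm}
\begin{proof}
i) The kernel of the codifferential at $\cB$ consists of those $\theta$ which anticommute with $z$. So it equals
\begin{equation}
\label{eq_conormal}
\H^0(Y',\cB\otimes\sigma^*\cB^{-1}\otimes\phi'^*\Omega(D')).
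\end{equation}
If this space is nonzero, twice the class of $\cB$ lies in the image of $Y'^{(e)}$, where $e=2\deg\Omega(D')$.

ii) Let $\cN$ classify $\nu\in B$ with $Y_\nu$ smooth, together with a point of the analogue of $\Bun_{T,D'}$ for $Y_\nu$ at which (\ref{eq_conormal}) vanishes. The map $\cN\to\Bun_{G,D'}$ is smooth. Its fibre over $L$ is open in the set of traceless $z:L\to L\otimes\cL$ which are prescribed over $D'$ and satisfy $z^2=\nu_0$ on $\phi_*C_0$. For general $L$ this set is an affine bundle over a product of smooth affine quadric surfaces. So the general fibre is irreducible.

The line bundle $\cO(C_0)$ defines a rational section of $\cN\to B$. Indeed, as $\deg\cL$ is large, an element of (\ref{eq_conormal}) for this bundle comes from $\H^0(X,\Omega(D'+\phi_*C_0))$. It vanishes on $2\sigma C_0$, so it lies in $\H^0(X,\Omega(D'-\phi_*C_0))=0$. Further, the direct image of $\cO(C_0)$ is the subsheaf of $(\cO\oplus\cL^{-1})(\phi_*C_0)$ of sections vanishing on $\sigma C_0$. Neither this bundle nor its level structure depends on $\nu$. So the section lies over a single $k$-point of $\Bun_{G,D'}$. Removing one point from $C_0$ gives such a section in the other component.

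Let $W$ be the normalization of a component of $\Bun_{G,D'}$ in a finite separable extension of its function field. Then $W\times_{\Bun_{G,D'}}\cN$ is normal and irreducible. The section lifts to it, so its generic fibre over $B$ has a rational point. That fibre is therefore geometrically irreducible, which proves ii).
\end{proof}

\begin{Lm}
\label{Lm_simple}
The $\cV'$-modules $\cK'_i$ are nonzero and simple.
\end{Lm}
\begin{proof}
By Lemmas~\ref{Lm_test} ii) and~\ref{Lm_dominant} ii), $\cK_i'$ is a nonzero irreducible perverse sheaf on one of the two components of $P^\circ$. So it suffices to show that a nonzero subquotient module $\cM$ is nonzero on both components of $P^\circ$.

By (\ref{eq_Cl}), the composition $\cM\to\cV'*\cV'*\cM\to\cV'*\cM\to\cM$ is multiplication by $n'/2\ne0$. So $\cM$ is a summand of $\cV'*\cM$. Its supports on the two components are thus nonempty, and their dimensions differ by at most one. If $\cM$ is lisse we are done.

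Otherwise $\chi(\cM)\ne0$ by Lemma~\ref{Lm_Gauss}, so the trace splits the unit $\delta_0\to Z(\cM,\cM)$. By (\ref{eq_Morita}), each $\wedge^d\cV'$ is a summand of $\cM*\cM^\vee$. For $d=\dim P'$ the map $m_d$ is generically finite, so $\wedge^d\cV'$ has support of dimension $d$. Hence the support of $\cM$ has dimension at least $\frac12\dim P'$. For large $\deg c$ we conclude by Lemma~\ref{Lm_dominant} i).
\end{proof}

The identity map shows that $Z(\cK_i',\cK_i')\ne0$. So $\chi(\cK_i')>0$ by (\ref{eq_chi}) and Lemma~\ref{Lm_Gauss}, and $\cK_i'$ is not lisse.

\begin{Lm}
\label{Lm_translation}
For $u\in P'$ the modules $\delta_u*\cK_1'$ and $\cK_2'$ are isomorphic if and only if $u=m(t)$ for some $t\in\Theta$ with $tK_1\iso K_2$.
\end{Lm}
\begin{proof}
Sufficiency is clear. Assume that the modules are isomorphic. For general $\xi\in\H^0(X,\cL\otimes\Omega)$, Lemma~\ref{Lm_Gauss} gives $(u_1,\xi)\in\SSu(\cK_1')$, and then $(u_1+u,\xi)\in\SSu(\cK_2')$. The zeros $x_i$ of $\xi$ are simple and avoid $S$ and the branch points. Pick $y_i\in Y'$ over $x_i$. By Lemma~\ref{Lm_SS} iii),
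\begin{equation}
\label{eq_u}
u=m(t)+\sum\nolimits_i b_i\,m(y_i),\qquad t\in\Theta,\quad |b_i|\le2 .
\end{equation}
There are finitely many such relations. So one of them holds identically on a component of the variety of pairs $(\xi,(y_i))$, which is \'etale over the space of $\xi$.

Differentiate it in a direction $\xi_1$, and pair with a covector $\xi_2$. In local coordinates $x_i$ moves with velocity $-\xi_1(x_i)/\xi'(x_i)$. We get
$$
\sum\nolimits_i b_i\lambda_i\,(\xi_1\xi_2)(x_i)=0,
$$
with nonzero constants $\lambda_i$. Since $\deg\cL$ is large, the products $\xi_1\xi_2$ span $\H^0(X,(\cL\otimes\Omega)^2)$. This space surjects onto the sum of the fibres at the $x_i$, because $\H^1(X,\cL\otimes\Omega)=0$. So $p$ divides each $b_i$. As $p>2$, we get $b_i=0$ and $u=m(t)$.

Now $\phi_1'^*(tK_1)\iso\phi_1'^*K_2$. Take a component on which $K_2$ has full support. By Lemma~\ref{Lm_dominant} ii), the generic local systems of $tK_1$ and $K_2$ on it are isomorphic. So the two irreducible perverse sheaves are isomorphic there, and Lemma~\ref{Lm_test} i) applies.
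\end{proof}

\begin{Pp}
\label{Pp_weak}
Any two test sheaves are translates of each other. The stabilizer $\Gamma_K\subset\Lambda$ of a test sheaf $K$ is finite. Parts 2) and 3) of Theorem~\ref{Th_main} hold with $\Gamma_K$ in place of $\Gamma$.
\end{Pp}
\begin{proof}
By Proposition~\ref{Pp_finite} and Lemmas~\ref{Lm_simple} and~\ref{Lm_translation}, $Z(\cK_1',\cK_2')$ is the sum of $\delta_t$ over those $t\in\Theta$ for which $tK_1\iso K_2$. By (\ref{eq_chi}) and Proposition~\ref{Pp_change}, the number of such $t$ is
$$
2^{-n'}\chi(\cK_1')\chi(\cK_2')=2^{-n}\chi(\cK_1)\chi(\cK_2).
$$
This number is positive and independent of $\Theta$. The first two assertions follow, and $\RG(P,Z(\cK,\cK))$ has dimension $|\Gamma_K|$.

Consider the twisted group algebra $\mathfrak{A}=\oplus_{t\in\Gamma_K}\Hom(tK,K)$, with $\Hom$ taken in eigensheaves. It is the same for $\cJ$ and $\cJ'$, because commutative extensions of $\Lambda$ by $\Qlb^*$ split. We have just seen that $\mathfrak A\iso\RG(P',Z(\cK',\cK'))$. This is the commutant of a Clifford algebra in a graded module. So it is a matrix algebra, or a product of two matrix algebras exchanged by the parity automorphism. In both cases it has no nontrivial $\ZZ/2\ZZ$-graded ideal.

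The natural homomorphism $\mathfrak A\to\RG(P,Z(\cK,\cK))$ is therefore injective, and by dimensions it is bijective. It sends $\Hom(tK,K)$ to the stalk at $m(t)$. Hence $Z(\cK,\cK)\iso\oplus_{t\in\Gamma_K}\delta_t$, and (\ref{eq_Morita}) gives the required formula.

The sheaf $\DD K$ is an eigensheaf for $E^*\iso E$, after rescaling its Hecke isomorphism. The involution $\sigma$ of $\phi_*\cO_Y$ is an element of $G(\cO_S)$ which inverts $T$. So $\sigma_*\DD K$ is a test sheaf, and by (S2) the sheaf attached to it on $P$ is $\cK^\vee$. Thus $\cK^\vee$ is a translate of $\cK$, and $\WP(K)\iso\WP(K)^*$. Applying $\RG$ to the formula shows that $\WP(K)^{\otimes2}$ is placed in degree zero. So $\WP(K)$ is placed in degree zero, and 3) follows.
\end{proof}

\Sect{7. Existence of test sheaves}

\Sub{7.1} In this section levels have support $S$. For a rank one local system $\eta$ on $U$ with trivial square, let $Q_\eta=\det^*A\eta$ on $\Bun_{G,D}$. We have $\H(K\otimes Q_\eta)\iso\H(K)\otimes(\eta\boxtimes Q_\eta)$. Fix a basis of $\phi_*\cO_Y$ near $S$, and let $N^+$ be the upper unipotent group.

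\begin{Lm}
\label{Lm_lisse}
i) A local system on a component of $\Bun_{G,D}$ is a direct sum of sheaves $Q_\eta$.

\noindent
ii) A perverse sheaf which is equivariant under $N^+(F_x)$ for some $x\in S$ is lisse.
\end{Lm}
\begin{proof}
Bundles with fixed determinant form a Galois covering $\Bun'$ of the component. Its group is the $2$-torsion of the generalized Jacobian of $(X,D)$, whose characters give the $Q_\eta$.

Fix a line bundle $L_1$ trivialized over $D$. Extensions of $\det L\otimes L_1^{-1}$ by $L_1$, split over $D$, form an affine space $\A$. The fibre of $\A\to\Bun'$ over $L$ is open in an affine space of maps $L_1\to L$. So over a given open substack of finite type, this map is smooth and surjective with irreducible fibres once $\deg L_1$ is small enough.

As $\A$ is $\H^1$ of a line bundle, for any $x\in X$ it is swept out from the split extension by a finite-dimensional subspace of $N^+(F_x)$. For $x\in S$ this gives ii). For $x\in U$ it shows that $\A\to\Bun'$ factors through a Schubert variety of the affine Grassmannian, which is simply connected. So $\Bun'$ is simply connected, which gives i).
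\end{proof}

\begin{Lm}
\label{Lm_constituents}
The perverse cohomology sheaves of an eigensheaf are eigensheaves. A nonzero perverse eigensheaf has a subquotient eigensheaf which is irreducible on each component.
\end{Lm}
\begin{proof}
\Step 1 We shift the perverse t-structure on $U\times\Bun_{G,D}$ so that $E\boxtimes\,\cdot$ is t-exact. For a perverse sheaf $M$, the complex $\H(M)$ lies in perverse degrees $-1,0,1$. Its extreme cohomology sheaves come from the largest subobject and the largest quotient of $M$ which are constant along the Hecke lines (\cite{BBD}, 4.2.6).

A perverse sheaf constant along the Hecke lines is lisse. Indeed, in the notation of the proof of Lemma~\ref{Lm_SS}, a covector $\theta'$ of its singular support has $\theta'_{12}(x)=0$ for all $x$ and all bases, so $\theta'=0$.

Let $\cS$ be the Serre category generated by the restrictions of the sheaves $\eta\boxtimes Q_\eta$ to components. Write $\equiv$ for isomorphism modulo $\cS$. We conclude that $\H$ is t-exact modulo $\cS$, and that $\H(M)$ is perverse if $M$ has no lisse subobject or quotient.

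\Step 2 Suppose that $\H(M)\equiv E\boxtimes M'$ with $M,M'$ perverse. We claim that $M'$ has no lisse subobject or quotient. Tensor by $Q_\eta$ and take the $*$-direct image to $U$. In each degree this is computed on an open substack of finite type.

For objects of $\cS$ the resulting local systems have only rank one constituents. The same holds for $\H(M)$, because $(x,L\subset L')\mapsto(x,L')$ is a $\PP^1$-bundle. For $E\boxtimes M'$ we get $E\otimes\RG(\Bun_{G,D},M'\otimes Q_\eta)$. So this complex vanishes, and $M'$ has no lisse subobject by Lemma~\ref{Lm_lisse}. Quotients are treated by duality.

For a perverse cohomology sheaf $K$ of an eigensheaf, Step~1 gives $\H(K)\equiv E\boxtimes K$. So $\H(K)$ is perverse, and the first assertion follows.

\Step 3 Let $K\ne0$ be a perverse eigensheaf. For $M\subset K$, the image of ${}^p\!\H^0\H(M)$ in $E\boxtimes K$ is $E\boxtimes M'$ for some $M'\subset K$, since $E$ is irreducible. For a subquotient $M=M_2/M_1$ set $M'=M_2'/M_1'$. Then $\H(M)\equiv E\boxtimes M'$, so Step~2 applies to $M'$. If $M'=0$ then $M$ is lisse, because $\kappa$ is split surjective. So $M'$ has at least as many non-lisse constituents as $M$.

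Let $M\subset K$. By Step~2, $\H$ takes $M'$ and $K/M'$ to perverse sheaves. Hence $\H(M')=E\boxtimes M''$, and likewise $\H(M'')=E\boxtimes M'''$. Applying $\kappa$ gives $M'''=M'$. Thus $M+M''$, $M$ and $M''$ have the same image under $M\mapsto M'$, and so differ only by lisse sheaves.

Now take $M_1\subset M_2\subset K$, supported on one component, with $M=M_2/M_1$ irreducible and not lisse. Then $M''$ has exactly one non-lisse constituent, and hence so does $M'$. Neither has a lisse subobject or quotient, so both are irreducible. The $M_i'\oplus M_i''$ are subeigensheaves of $K$ with quotient $M'\oplus M''$.
\end{proof}

\begin{Cor}
\label{Cor_filtration}
A perverse $\vartheta$-equivariant eigensheaf is a finite successive extension of test sheaves.
\end{Cor}
\begin{proof}
Equivariance under a connected group passes to subquotients. The number $\chi(\cK)$ is additive and nonnegative. It is positive for test sheaves by Proposition~\ref{Pp_weak}. Apply Lemma~\ref{Lm_constituents} and induct on $\chi(\cK)$.
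\end{proof}

\Sub{7.2} From now on assume that $E$ has a nonzero eigensheaf. For $x\in S$ write the completion of $\phi_*\cO_Y$ as $\cO_x[s]$ with $s^2=d$. Here $d=\varpi$ if $x$ is a branch point, and $d=1$ otherwise. We use the basis $1,s$, so that $s=e_{21}+de_{12}$. Let $G_i\subset G(\cO_x)$ be the $i$-th congruence subgroup, and set $T_i=T(\cO_x)\cap G_i$.

Let $q$ be a large multiple of $p$, and let $D=2qS$. By Riemann--Roch there is a regular function $h$ on $\tilde U$ with $\sigma^*h=-h$, such that $h\varpi^{2q-1}s$ is a unit at each $x\in S$. Over $k[[\epsilon]]$ consider
$$
\cJ_\epsilon=\cJ\otimes\cL_\psi(\epsilon h).
$$
It has trivial norm and comes from a multiplicative local system on $\Bun_{T,D}$ over $k[[\epsilon]]$. Its special fibre is $\cJ$. The index $\epsilon$ will mark the objects attached to its geometric generic fibre.

\begin{Pp}
\label{Pp_generic}
There is a test sheaf $K_\epsilon$ of level $D$ for $\cJ_\epsilon$, and its stabilizer in $\Lambda$ is trivial.
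\end{Pp}
\begin{proof}
\Step 1 A traceless matrix $\tau$ over $\cO_x/\varpi^q$ defines a character sheaf $\psi_\tau$ of the vector group $G_q/G_{2q}$. It is the inverse image of $\cL_\psi$ under the map sending $1+\varpi^qw$ to the coefficient of $\varpi^{q-1}$ in $\tr(\tau w)$. Its restriction to $T_q=\{1+\varpi^qbs\}$ depends only on $\tr(\tau s)$. Let $\Av_\tau$ be the $!$-averaging against $\psi_\tau$. Averaging functors preserve eigensheaves.

By Lemma~\ref{Lm_constituents} there is a nonzero perverse eigensheaf $K$, and we take $q$ so large that its level is at most $D$. It is not lisse, so by Lemma~\ref{Lm_lisse} it is not $N^+(F_x)$-equivariant. After translation by a power of $\on{diag}(\varpi,1)$, it is equivariant under $G_{2q}$ but not under $G_{2q-1}$. By Fourier inversion, $\Av_\tau K\ne0$ for some $\tau\not\equiv0 \bmod\varpi$. Replace $K$ by a nonzero perverse cohomology sheaf of $\Av_\tau K$, and repeat at each point of $S$. We get a nonzero perverse eigensheaf of level $D$ which at each $x\in S$ is $\psi_\tau$-equivariant for some $\tau=\tau_x\not\equiv0$.

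\Step 2 On $T_q$ the sheaf $\vartheta$ is trivial. So there $\vartheta_\epsilon$ is the inverse image of $\cL_\psi$ under the local symbol
$$
u=1+\varpi^qbs\mapsto\pm\,\epsilon\sum_{y\mid x}\on{Res}_y\Big(h\frac{du}{u}\Big)=\pm\,\epsilon\sum_{y\mid x}\on{Res}_y(h\,du).
$$
This is linear in $b$. For $b=\varpi^{q-1}$ the last sum is a nonzero constant times $2(2q-1)$ or $4q-1$, so it is nonzero. Hence $\psi_\tau$ and $\vartheta_\epsilon$ agree on $T_q$ exactly when $\tr(\tau s)=\epsilon\gamma$, for a certain unit $\gamma\in\cO_x/\varpi^q$ defined over $k$.

Set $e=-\det\tau$. Since $\epsilon$ is transcendental over $k$, the equation $v^2-\epsilon\gamma v+de=0$ has distinct roots modulo $\varpi$. So it has a unit root $v$ over the geometric generic point. The matrix $ve_{12}+ev^{-1}e_{21}$ is conjugate to $\tau$, because both have a cyclic vector and the same characteristic polynomial. Translating $K$ by an element of $G(\cO_x)$, we may assume that it equals $\tau$. Then
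$$
\tr(\tau s)=v+dev^{-1}=\epsilon\gamma,\qquad [\tau,s]=(v-dev^{-1})(e_{11}-e_{22})\not\equiv0\bmod\varpi .
$$
The second formula shows that the stabilizer of $\tau$ in $T(\cO_x)$ is $T_q$.

Let $\Av_T$ be the averaging over $T_D$ against $\vartheta_\epsilon$. For $u\in T(\cO_x)$ outside $T_q$, the sheaf $u^*K$ is equivariant for a character different from $\psi_\tau$, so $\Av_\tau u^*K=0$. Hence $(\prod_x\Av_{\tau_x})\Av_TK$ is a shift of $K$, and $\Av_TK\ne0$. Lemma~\ref{Lm_constituents} now gives $K_\epsilon$.

\Step 3 The stabilizer is finite by Proposition~\ref{Pp_weak}, so its elements are supported at ramification points. Suppose that one of them has a nonzero component over $x$. Then $K_\epsilon$ is equivariant under both $G_{2q}$ and $sG_{2q}s^{-1}$. But
$$
s(1+\varpi^{2q}be_{12})s^{-1}=1+\varpi^{2q-1}be_{21}\equiv1+\varpi^{2q-1}bs\mod\varpi^{2q}.
$$
So $K_\epsilon$ is equivariant under $T_{2q-1}$, on which $\vartheta_\epsilon$ is nontrivial. This is a contradiction.
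\end{proof}

\begin{Pp}
\label{Pp_exist}
The sheaf $\Psi(K_\epsilon)$ is a nonzero perverse $\vartheta$-equivariant eigensheaf. The sheaf attached to it on $P$ is $\Psi(\cK_\epsilon)$. In particular, a test sheaf for $\cJ$ exists.
\end{Pp}
\begin{proof}
The properties of $\Psi$ recalled in 1.1 give the perversity, the equivariance and the Hecke property. We check that the natural map $f:\phi_1^*\Psi(K_\epsilon)\to\Psi(\phi_1^*K_\epsilon)$ is an isomorphism.

Consider the inverse image to $\cX_e$ followed by the direct image to $U^{(e)}\times\Bun_{T,D}$. The first map is smooth by Lemma~\ref{Lm_smooth} and the second is proper, so this functor commutes with $\Psi$. Over reduced divisors it sends an eigensheaf $K$ to $E^{(e)}\boxtimes\phi_1^*K[-e]$, and the commutation map becomes $\id\boxtimes f$. So $f$ is an isomorphism.

Finally, $P$ is proper, so $\chi(\Psi(\cK_\epsilon))=\chi(\cK_\epsilon)>0$. Apply Corollary~\ref{Cor_filtration}.
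\end{proof}

\Sect{8. The local factor}

\Sub{8.1} By Propositions~\ref{Pp_weak} and~\ref{Pp_exist}, the next statement completes the proof of Theorem~\ref{Th_main}.

\begin{Pp}
For a test sheaf $K$ we have $\Gamma_K=\Gamma$.
\end{Pp}
\begin{proof}
Pass to the covering $Y'$ of Section~6, with $K_1=K_2=K$ and $\Theta\supset\Gamma$, and drop the primes. The set $O$ is unchanged, because $\cF'$ is lisse at the new ramification points. We keep the original group $\Gamma_K$. We have shown that $\cK$ is a simple module and that $\chi(\cK)^2=2^n|\Gamma_K|$. Also, for $t\in\Gamma$ the modules $\delta_t*\cK$ and $\cK$ are isomorphic if and only if $t\in\Gamma_K$.

\Step 1 Apply 7.2 to this covering. Set $\cM=\Psi(\cK_\epsilon)$ and $\cW=\Psi(\cF_\epsilon[1])$. Then $\cW$ is a perverse sheaf on $Y$ with $\cW\iso\sigma^*\DD\cW$, and it agrees with $\cF[1]$ over $\tilde U$. The sheaf $\cM$ is a module over $m_*\cW=\Psi(\cV_\epsilon)$ in the sense of (\ref{eq_Cl}). By Propositions~\ref{Pp_weak} and~\ref{Pp_generic},
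\begin{equation}
\label{eq_size}
\chi(\cM)^2=2^{\chi(\cW)} .
\end{equation}
The map $r$ of 4.1 is a restriction map, so it is compatible with $\Psi$. Hence the action on $\cM$ through $\cV_!\to m_*\cW$ is the one attached to $\Psi(K_\epsilon)$. By Corollary~\ref{Cor_filtration} and Proposition~\ref{Pp_weak}, the $\cV_!$-module $\cM$ has finite length, and its composition factors are translates of $\cK$.

Let $y\notin\tilde U$. For large $q$ both slopes of $\cF_\epsilon$ at $y$ equal the pole order of $h$. So $(\cF_\epsilon)_y=0$ and $a_y(\cF_\epsilon)$ is even. Deligne's formula for vanishing cycles on a relative curve (\cite{La}, Theorem~5.1.1) says that $\chi(\cW_y)=\on{Sw}_y(\cF_\epsilon)-\on{Sw}_y(\cF)$. Thus the skyscraper at $y$ occurs in $\cW$ with multiplicity $a_y(\cF_\epsilon)-a_y(\cF)$. For a ramification point $y$, this is odd exactly when $y\in O$.

\Step 2 A subobject $\delta_y\subset\cW$ gives by duality a surjection $\cW\to\delta_{\sigma y}$. Let $\delta_y^\perp$ be its kernel, and suppose that $\delta_y\subset\delta_y^\perp$. The action $\rho:\delta_y*\cM\to\cM$ then has square zero. Write $\ker\rho=\delta_y*\cM_0$, so that $\on{im}\rho\subset\cM_0$.

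Restrict (\ref{eq_Cl}) to $m_*\cW*\delta_y*\cM_0$. The image of the left side lies in $\on{im}\rho$. The image of the right side is $\cM_0$, by Lemma~\ref{Lm_exact}. So $\on{im}\rho=\cM_0$ and $\chi(\on{coker}\rho)=\frac12\chi(\cM)$.

Since $\delta_y^\perp$ anticommutes with $\rho$, we may replace $(\cW,\cM)$ by $(\delta_y^\perp/\delta_y,\on{coker}\rho)$. This preserves (\ref{eq_size}) and the parities of the multiplicities at the ramification points. The new $\cM$ is a quotient $\cV_!$-module of the old one.

\Step 3 Repeat this as long as possible. At the end $\Hom(\delta_y,\cW)$ has no nonzero isotropic vector. So it vanishes for $y\ne\sigma y$, and has dimension at most one for $y=\sigma y$. The punctual subobjects therefore split off orthogonally. Their complement is self-dual and has no punctual subobject, so it is $\cF[1]$. By the parities,
$$
\cW\iso\cF[1]\oplus\bigoplus_{y\in O}\delta_y .
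$$
For $y\in O$ the summand $\delta_y$ acts on $\cM$ by an isomorphism anticommuting with $\cV$. Composing with the parity operator gives an isomorphism of $\cV$-modules $\delta_y*\cM\iso\cM$. So $\Gamma$ permutes the composition factors of $\cM$, and each orbit has $[\Gamma:\Gamma\cap\Gamma_K]$ elements.

Let $l\ge1$ be the length of $\cM$. By (\ref{eq_size}) we have $l^2\,2^n|\Gamma_K|=2^n|\Gamma|$. Thus
$$
l\ \ge\ [\Gamma:\Gamma\cap\Gamma_K]\ \ge\ |\Gamma|/|\Gamma_K|\ =\ l^2 .
$$
So $l=1$, the group $\Gamma$ is contained in $\Gamma_K$, and the two groups have the same order.
\end{proof}

\end{document}
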